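# Pathological satisfaction classes by recursion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abdul-Quader and Łełyk characterized the sets and cuts on which a satisfaction class can evaluate iterated idempotent operations correctly. They deduced that a countable nonstandard model of PA is arithmetically saturated exactly when every cut is the idempotent disjunctively correct cut of some satisfaction class. We give a short proof of these theorems. All the satisfaction classes come from one lemma, which says that finitely branching recursions with a separable oracle have solutions. We also remove the hypothesis that the operation has syntactic depth one.

## 1. Results

Throughout, $M$ is a nonstandard model of PA. Formulas and sentences are those of $M$, coded so that proper subformulas have smaller codes. "Definable" means definable in $M$ with parameters. A *cut* is a nonempty initial segment closed under successor. We identify sets with their characteristic functions and write $\oplus$ for addition modulo 2.

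A *satisfaction class* is a set $S$ of pairs $(\varphi,\alpha)$, where $\alpha$ assigns values to the free variables of $\varphi$, that obeys Tarski's clause at every formula of $M$. In other words, $(M,S)\models\mathsf{CS}^-$. We write $T\varphi\in\{0,1\}$ for the value that $S$ gives a sentence $\varphi$. The primitives include $\neg,\vee,\exists$. The other usual connectives and $\forall$ may be primitives or abbreviations.

The following notions are from [1]. A set $A\subseteq M$ is *separable* if for every $a\in M$ there is $c\in M$ such that
$$(a)_n\in A\iff n\in c\qquad\text{for all }n\in\omega .$$

A *template* $\Phi(p,q)$ is a standard finite expression, built from $p,q$ by connectives and dummy quantifiers, that contains $q$ and is not just $q$. We also write $\Phi$ for its truth function. Its *operator* is defined on sentences by
$$F(0,\varphi)=\varphi,\qquad F(x+1,\varphi)=\Phi(\varphi,F(x,\varphi)).$$
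Every satisfaction class satisfies
$$TF(x+1,\varphi)=\Phi(T\varphi,\,TF(x,\varphi)).\tag{1}$$
A standard sentence $\theta$, with truth value $t$ in $M$, is *neutral* if $\Phi(t,q)\equiv q$.

**Theorem A.** *Let $M$ be countable and recursively saturated, and let $\theta$ be neutral. A set $Y\subseteq M$ equals $\{x: TF(x,\theta)\ne T\theta\}$ for some satisfaction class if and only if $Y$ is separable, $0\notin Y$, and $Y(x+1)=Y(x)$ for all $x$.*

The operator $F$ is *idempotent* if $\Phi$ is equivalent to $q$, $p\vee q$ or $p\wedge q$. Then $\Phi(p,p)\equiv p$, and at least one of $0=0$ and $0=1$ is neutral. Examples are $q\vee p$ (idempotent disjunction), $q\vee q$, $\forall v\,q$ and $\neg\neg q$. For idempotent $F$, equation (1) gives
$$TF(x,\varphi)=T\varphi\ \Longrightarrow\ TF(x+1,\varphi)=T\varphi.\tag{2}$$
Hence
$$I_F(S)=\{x: TF(y,\varphi)=T\varphi\text{ for all }y\le x\text{ and all sentences }\varphi\}$$
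is a cut.

We call $F$ *accessible* if $p$ occurs in $\Phi$, and *additive* otherwise. In the additive case $F(x+y,\varphi)=F(y,F(x,\varphi))$. A cut is *$F$-closed* if $F$ is accessible or the cut is closed under addition. Put
$$y\ll a\iff\begin{cases}y+n<a\text{ for all }n\in\omega&(F\text{ accessible}),\\ ny<a\text{ for all }n\in\omega&(F\text{ additive}).\end{cases}$$
A cut $I$ *has a least $F$-gap* above it if there is $a\notin I$ such that every $y\ll a$ lies in $I$. The $F$-closed cuts with a least $F$-gap are thus exactly the cuts $I_a=\{y:y\ll a\}$ with $a$ nonstandard.

**Theorem B.** *Let $M$ be countable and recursively saturated, $F$ idempotent, and $I$ a cut. The following are equivalent.*

- (a) *$I=I_F(S)$ for some satisfaction class $S$.*
- (b) *$I$ is $F$-closed, and either $I$ is separable or it has no least $F$-gap.*
- (c) *$I$ is $F$-closed, and either $M$ is arithmetically saturated or $I$ has no least $F$-gap.*

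**Corollary C.** *Fix an idempotent $F$. A countable nonstandard $M\models\mathrm{PA}$ is arithmetically saturated if and only if every $F$-closed cut is $I_F(S)$ for some satisfaction class $S$.*

### Previous work

Theorem A is due to Abdul-Quader and Łełyk [1, Theorems 12 and 13], for atomic $\theta$, generalizing unpublished work of Schmerl. They proved Theorem B and Corollary C for templates of depth one, meaning templates with a single connective or quantifier [1, Theorems 29 and 35, Propositions 18, 38 and 40, Corollary 41]. Their necessity arguments apply at any depth. Their existence results beyond depth one cover only $\neg\neg q$ with a separable cut [1, Proposition 37]. I know of no other proof of these theorems. Enayat [3] obtains full disjunctive correctness on arbitrarily large cuts, which is a different problem.

In [1], the local case, separable cuts, cuts without a least gap, and double negation each have their own construction. Each construction passes through a sequence of full satisfaction classes, obtained by the Enayat–Visser method [4], and maintains correctness conditions along the way.

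### What is new

1. **One construction covers every case** (Lemma 2). It keeps from [1] the exhaustion by finitely generated sets using chronic resplendence. However, its stages need not be full satisfaction classes, and it solves only explicit recursion equations. Consistency is then immediate, so no elementary chain or Enayat–Visser lemma is needed.
2. **The two kinds of cut are treated together.** Each has a separable set of errors lying just above it (Lemma 3). At depth one, a single equation then defines the satisfaction class.
3. **The converse is shorter.** We show directly that a least gap makes $\omega$ separable. This replaces the tree argument of [1] and its use of results on $\omega$-coded cuts.
4. **The depth restriction is removed.**

Sections 2–5 prove Theorem A and the depth-one case of Theorem B and Corollary C. Section 6 is needed only for deeper templates. We do not treat the further results of [1] on regular satisfaction classes or full disjunctive correctness.

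## 2. Preliminaries

We quote two textbook facts. Neither concerns satisfaction classes.

**Fact 1** (chronic resplendence; see [2] and [5, Theorem 1.9.3]). Let $N$ be a countable recursively saturated structure in a finite language. Let $\Gamma$ be a recursive set of sentences involving one new relation symbol and finitely many parameters from $N$. If each finite subset of $\Gamma$ holds in some expansion of $N$, then $\Gamma$ holds in a recursively saturated expansion of $N$.

**Fact 2** (see [5]). $M$ is arithmetically saturated if and only if it is recursively saturated and $\omega$ is *strong*: for each $a$ there is a nonstandard $d$ such that $(a)_n\in\omega\iff(a)_n<d$ for all $n\in\omega$.

The cut $\omega$ is strong exactly when it is separable. Given $d$, the set $\{n\in\omega:(a)_n<d\}$ is coded. Conversely, if $c$ codes $\{n\in\omega:(a)_n\in\omega\}$, apply overspill in $d$ to $\forall n<d\,(n\notin c\to(a)_n\ge d)$.

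Separable sets are clearly closed under Boolean operations and under preimages by definable functions. If $(M,A)$ is recursively saturated, then $A$ is separable: realize the type $\{n\in c\leftrightarrow(a)_n\in A:n\in\omega\}$ in the variable $c$.

The next lemma is due to Lachlan [8] and Smith [10]. For completeness we include the rank argument that proves it (compare [6]).

**Lemma 1.** *If $M$ has a satisfaction class, then $M$ is recursively saturated and the set of true sentences is separable.*

*Proof.* For a formula $\psi$ with no free variable other than $v$, let $[\psi]\subseteq M$ be the set it defines according to $S$. We claim that if $(\delta_i)$ is a coded sequence of such formulas, and the sets $[\delta_0]\supseteq[\delta_1]\supseteq\cdots$ are nonempty, then $\bigcap_{i\in\omega}[\delta_i]\ne\emptyset$.

Suppose not. Then each $\psi$ has a rank $r(\psi)$, the least $i\in\omega$ for which the sentence
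$$\varepsilon_i(\psi):=\neg\exists v\,\psi\ \vee\ \exists v\,(\psi\wedge\neg\delta_i)$$
is true. By overspill, fix a nonstandard $e$ such that $\delta_0,\dots,\delta_e$ are all formulas of the stated kind. Inside $M$, let $\psi_0=\delta_0$, and let $\psi_{j+1}$ be the right-nested case distinction
$$\text{if }\varepsilon_0(\psi_j)\text{ then }\delta_0,\text{ else if }\varepsilon_1(\psi_j)\text{ then }\delta_1,\ \dots,\text{ else }\delta_e .$$
Finitely many Tarski clauses give $[\psi_{j+1}]=[\delta_{r(\psi_j)}]$. This set is nonempty and contained in $[\delta_i]$ for each $i\le r(\psi_j)$, so $r(\psi_{j+1})>r(\psi_j)$. Thus $r(\psi_e)>r(\psi_{e-1})>\cdots$ is an infinite descent in $\omega$. This proves the claim.

For recursive saturation, apply the claim to the initial conjunctions of a recursive type, with numerals for its parameters. For separability, given $a$, apply it to $\delta_i=\bigwedge_{n\le i}(n\in v\leftrightarrow\sigma_n)$, where $\sigma_n$ is $(a)_n$ if that is a sentence and $0=1$ otherwise. ∎

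## 3. The recursion lemma

The *row* of a relation $S\subseteq M^2$ at $u$ is $\{\alpha:S(u,\alpha)\}$.

**Lemma 2.** *Let $M$ be countable and recursively saturated, $A\subseteq M$ separable, and $k\in\omega$. Let $P$ be a definable function assigning to each $u$ a set of at most $k$ numbers smaller than $u$. Let $\Theta_0(u,\alpha)$ and $\Theta_1(u,\alpha)$ be standard formulas in the language of $(M,S)$ whose truth depends on $S$ only through its rows at members of $P(u)$. Then some $S\subseteq M^2$ satisfies, for every $u\in M$,*
$$\forall\alpha\,\bigl(S(u,\alpha)\leftrightarrow\Theta_{A(u)}(u,\alpha)\bigr).\tag{$E_u$}$$

*Proof.* Enumerate $M$ as $u_0,u_1,\dots$, and let $D_n$ be the external closure of $\{u_i:i<n\}$ under $P$. For $n>0$, the elements of $D_n$ are the values at $u_0,\dots,u_{n-1}$ of a recursive list of definable functions. By recursive saturation, $D_n=\{(a_n)_i:i\in\omega\}$ for some $a_n$.

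Starting from $S_0=\emptyset$, we find relations $S_n$ such that:

- $(M,S_n)$ is recursively saturated;
- $S_n$ satisfies $(E_u)$ for all $u\in D_n$;
- $S_{n+1}$ and $S_n$ have the same rows at members of $D_n$.

Suppose $S_n$ is given. By separability, some $c$ codes $\{i\in\omega:(a_{n+1})_i\in A\}$. The last two requirements on $S_{n+1}$ therefore form a recursive theory over $(M,S_n)$, with parameters $a_n,a_{n+1},c$.

A finite part of this theory mentions $(E_u)$ for only finitely many $u\notin D_n$. Start from $S_n$, go through these $u$ in increasing order, and reset the row at $u$ as $(E_u)$ prescribes. This disturbs no equation at a smaller number. It also disturbs no equation at a member of $D_n$, since $D_n$ is closed under $P$. So the finite part is satisfiable, and Fact 1 gives $S_{n+1}$.

Finally, let $S$ agree with $S_n$ on $D_n$ for each $n$. ∎

We call $A$ the *oracle*. Tarski's clauses are equations of this form, with $P(u)$ the set of immediate subformulas of $u$ and with empty rows at non-formulas. So Lemma 2 reproves the Kotlarski–Krajewski–Lachlan theorem [7]. Schmerl [9] gave a different abstract form of that theorem, in terms of kernels of digraphs and without an oracle.

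In each application we replace Tarski's clause at certain sentences by another equation and keep it everywhere else. We then check that the replaced clauses hold anyway.

## 4. Proof of Theorem A

Necessity follows from Lemma 1, equation (1) and neutrality.

For sufficiency write $\theta_x=F(x,\theta)$, so that $\theta_x$ increases strictly with $x$. The set $A=\{\theta_x:x\in Y\}$ is separable, being the preimage of $Y$ under the definable function that sends $\theta_x$ to $x$ and everything else to $0$. Apply Lemma 2 with oracle $A$, the equations
$$T\theta_x=t\oplus Y(x)\qquad(x\ge1),\tag{3}$$
and Tarski's clause elsewhere. All subformulas of the standard sentence $\theta$ obey Tarski's clause. Hence $T\theta=t$, and (3) also holds for $x=0$.

It remains to check Tarski's clause at $\theta_{x+1}=\Phi(\theta,\theta_x)$. Let $\Psi$ be a proper subexpression of $\Phi$ other than a variable. If $q$ occurs in $\Psi$, then $\Psi(\theta,\theta_x)$ lies strictly between $\theta_x$ and $\theta_{x+1}$. Otherwise it lies strictly between $\theta_0$ and $\theta_1$. In either case it is none of the $\theta_y$, so it obeys Tarski's clause. The value that Tarski's clause demands at $\theta_{x+1}$ is therefore
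$$\Phi(t,T\theta_x)=T\theta_x=t\oplus Y(x)=t\oplus Y(x+1).$$
This is the value prescribed by (3). ∎

## 5. Proof of Theorem B

### (a) implies (c)

Let $I=I_F(S)$. If $F$ is additive, the identity $F(x+y,\varphi)=F(y,F(x,\varphi))$ shows that $I$ is closed under addition. So $I$ is $F$-closed.

Suppose $I=I_a$. By Fact 2, it suffices to show that $\omega$ is separable. Since $a\notin I$, there are $b\le a$ and $\varphi$ with $T\varphi_b\ne T\varphi$, where $\varphi_x=F(x,\varphi)$.

*Accessible case.* For standard $n$, (2) gives $T\varphi_{b-n}\ne T\varphi$. For nonstandard $n$, we have $\max(b-n,0)\in I$. Hence
$$\omega=\{n:T\varphi_{\max(b-n,0)}\ne T\varphi\},$$
which is separable by Lemma 1.

*Additive case.* Divide $[0,b]$ into $n$ nearly equal parts, and record where the truth value changes:
$$Z=\{\langle n,j\rangle: j<n\text{ and }T\varphi_{\lfloor jb/n\rfloor}\ne T\varphi_{\lfloor (j+1)b/n\rfloor}\}.$$
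This set is separable by Lemma 1. For standard $n\ge1$, some $\langle n,j\rangle$ lies in $Z$, because $T\varphi_0\ne T\varphi_b$. For nonstandard $n$ none does, by additivity, because each part has length at most $\lfloor b/n\rfloor+1\in I$.

By separability, choose a coded set $c$ that agrees with $Z$ on standard pairs. Let $j(n)$ be the least $j<n$ with $\langle n,j\rangle\in c$, or $0$ if there is none. This function is definable, so
$$\omega=\{0\}\cup\{n:\langle n,j(n)\rangle\in Z\}$$
is separable.

### (c) implies (b)

The cut $I_a$ is the preimage of $M\setminus\omega$ under $y\mapsto\max(a-y,0)$ in the accessible case, and under $y\mapsto\lfloor a/(y+1)\rfloor$ in the additive case. So $I_a$ is separable whenever $\omega$ is.

### (b) implies (a)

An *error set* for $I$ is a separable set $Y\subseteq M\setminus I$ such that:

- for every $a\notin I$ there is $y\in Y$ with $y\le a$;
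- $Y(x+1)=Y(x)$ for all $x$;
- if $F$ is additive, $Y(x+y)=Y(x)$ for all $x\in M$ and $y\in I$.

**Lemma 3.** *If (b) holds, then $I$ has an error set.*

*Proof.* If $I$ is separable, take $Y=M\setminus I$. So assume that $I\neq M$ and that $I$ has no least $F$-gap.

*Accessible case.* Enumerate $M$ as $a_0,a_1,\dots$ and $M\setminus I$ as $b_0,b_1,\dots$. For each $i\in\omega$, choose $y\notin I$ with $b_i-y$ nonstandard, and a nonstandard $e$ with $e^3\le b_i-y$. The interval $[y,b_i]$ contains $e^2$ disjoint blocks of $e$ consecutive numbers. Since $(i+1)e<e^2$, the pigeonhole principle in $M$ gives a block $J_i$ containing no $(a_j)_n$ with $j\le i$ and $n<e$.

Consider the first-order condition "$Z$ is a nonempty subset of $J_i$, and $\forall x\,(x\in Z\leftrightarrow x+1\in Z)$". It holds of the set of numbers at standard distance from the midpoint of $J_i$. By Fact 1 it holds of some $Y_i$ with $(M,Y_i)$ recursively saturated. This $Y_i$ is separable.

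Put $Y=\bigcup_iY_i$. For $n\in\omega$, we have $(a_j)_n\in Y$ exactly when $(a_j)_n\in\bigcup_{i<j}Y_i$. Hence $Y$ is separable, and so it is an error set.

*Additive case.* We take logarithms. Let $|x|$ be the binary length of $x$, and let $I'=\{u:2^u\in I\}$. Since $I$ is closed under doubling, $I'$ is a cut, and $x\in I\iff|x|\in I'$. Given $u\notin I'$, choose $y\notin I$ with $y\ll2^u$. Then $|y|\notin I'$ and $u-|y|$ is nonstandard. So the previous construction applies to $I'$ and gives a set $Y'$.

Put $Y=\{x:|x|\in Y'\}$. This set is separable and disjoint from $I$. If $a\notin I$, some $u\in Y'$ is smaller than $|a|$, and then $2^u-1$ is a member of $Y$ below $a$. Finally, let $y\in I$. If $x\in I$, then $x+y\in I$. If $x\notin I$, then $|x+y|-|x|\in\{0,1\}$. In both cases $Y(x+y)=Y(x)$. ∎

**Lemma 4.** *If $I$ has an error set $Y$, then $I=I_F(S)$ for some satisfaction class $S$.*

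Fix a neutral atomic sentence $\theta$. It is enough to find a satisfaction class that satisfies (3) and has $I\subseteq I_F(S)$. The reverse inclusion then follows from the first condition on $Y$.

*Proof for depth one.* Call a representation $\chi=F(x,\rho)$ *normal* if $x\ge1$ and, in the additive case, $\rho$ is not of the form $F(1,\psi)$. A sentence has at most one normal representation. In the accessible case, $\rho$ is read off at an occurrence of $p$. In the additive case, it is found by stripping off $\Phi$ as often as possible. (This $\rho$ is the *root* in [1].)

Apply Lemma 2 with oracle $\{F(x,\theta):x\in Y\}$. For each normal representation prescribe
$$TF(x,\rho)=\begin{cases}T\rho\oplus Y(x)&\text{if }\rho=\theta,\\ T\rho&\text{otherwise,}\end{cases}\tag{4}$$
and use Tarski's clause elsewhere. Equation (4) holds trivially for $x=0$. It includes (3), since $\theta$ is atomic.

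Because $\Phi$ has depth one, Tarski's clause at a normal $F(x+1,\rho)$ is exactly equation (1) for $\rho$. If $\rho\ne\theta$, it holds because $\Phi(p,p)\equiv p$. If $\rho=\theta$, it holds by neutrality and $Y(x+1)=Y(x)$. So $S$ is a satisfaction class.

Let $y\in I$ and let $\varphi$ be a sentence. In the accessible case, (4) gives $TF(y,\varphi)=T\varphi$, since $y\notin Y$. In the additive case write $\varphi=F(x,\rho)$, where $x\ge0$ and $\rho$ is not of the form $F(1,\psi)$. Then $F(y,\varphi)=F(x+y,\rho)$ and $Y(x+y)=Y(x)$, so (4) gives the same conclusion. ∎

This proves Theorem B at depth one. Only the proof of Lemma 4 used the depth, and Section 6 proves that lemma in general.

**Proof of Corollary C.** If $M$ is arithmetically saturated, use (c)⇒(a). Conversely, suppose that every $F$-closed cut is realized. Since $\omega$ is $F$-closed, $M$ has a satisfaction class, so it is recursively saturated by Lemma 1. Now apply (a)⇒(c) to any $I_a$. ∎

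**Remark.** The same method gives the equivalence in [1, Corollary 21]: a countable nonstandard $M$ is arithmetically saturated exactly when some satisfaction class makes every left-nested disjunction of nonstandardly many sentences true.

Given such a class, $\omega=\{x:T\bigvee_{i\le x}(0=1)=0\}$, so Lemma 1 and Fact 2 apply. Conversely, if $M$ is arithmetically saturated, the set $A$ of these disjunctions is a definable preimage of $M\setminus\omega$, hence separable. In Lemma 2, prescribe $T=1$ on $A$ and Tarski's clause elsewhere. The left disjunct of a member of $A$ is again in $A$, so Tarski's clause holds on $A$ too.

## 6. Lemma 4 for templates of any depth

For deeper templates, the intermediate subformulas of different iterations can overlap. We handle this by letting $M$ compute truth tables in a bounded number of variables.

Keep $\theta$ atomic and $\theta_x=F(x,\theta)$. Let $\Psi$ range over the subexpressions of $\Phi$, including $\Phi$ and its variables, and let $k$ be their number. Let $C$ be the definable set of all subformulas of the sentences $\theta_x$. By induction in $M$, every member of $C$ has the form $\Psi(\theta,\theta_x)$.

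### The equations

By recursion in $M$, assign to each sentence $\chi$ a set $R(\chi)$ of at most $k$ subsentences and a truth table $f_\chi:\{0,1\}^{R(\chi)}\to\{0,1\}$. Call $\chi$ *derived* if:

- $\chi\notin C$;
- $\chi$ is not atomic, and its immediate subformulas $\psi$ are sentences;
- the union of their sets $R(\psi)$ has at most $k$ elements.

In that case, let $R(\chi)$ be this union, and obtain $f_\chi$ by applying the main connective of $\chi$ to the tables $f_\psi$. A dummy quantifier acts as the identity. If $\chi$ is not derived, let $R(\chi)=\{\chi\}$ and let $f_\chi$ be the identity.

Apply Lemma 2 with the equations (3), the equations
$$T\chi=f_\chi(T{\restriction}R(\chi))\tag{5}$$
for derived $\chi$, and Tarski's clause elsewhere. This is allowed because, for derived $\chi$, the set $R(\chi)$ consists of proper subformulas.

Equation (5) holds trivially for sentences that are not derived. By the definition of $f_\chi$, every derived sentence therefore obeys Tarski's clause. The argument of Section 4 gives Tarski's clause at each $\theta_x$. So $S$ is a satisfaction class.

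### Correctness on $I$

Fix $y\in I$ and a sentence $\varphi$, and put $\varphi_z=F(z,\varphi)$. It suffices to show that $z\mapsto T\varphi_z$ is definable on $[0,y]$. Then (2) and induction in $M$ give $T\varphi_y=T\varphi$.

If $\varphi\notin C$, then no sentence containing $\varphi$ is in $C$. Induction in $M$ gives $R(\Psi(\varphi,\varphi_z))=R(\varphi)$ for all $z$ and $\Psi$. So (5) defines $T\varphi_z$ from the finite parameter $T{\restriction}R(\varphi)$.

If $\varphi\in C$, let $w\le y$ be greatest with $\varphi_w\in C$. We treat two intervals separately.

*The interval $[w,y]$.* We may assume $w<y$. Let $B$ consist of those sentences $\Psi(\varphi,\varphi_w)$ that lie in $C$, so that $B$ has at most $k$ elements. For $z>w$, a sentence $\Psi(\varphi,\varphi_z)$ either contains $\varphi_{w+1}\notin C$ or does not depend on $z$. Thus, for $z\ge w$, every $\Psi(\varphi,\varphi_z)$ that lies in $C$ lies in $B$.

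Induction in $M$ on $z\ge w$, and then on $\Psi$, now gives $R(\Psi(\varphi,\varphi_z))\subseteq B$. Indeed, every union formed along the way is contained in $B$, so the size bound is never exceeded. Hence (5) defines $T\varphi_z$ from $T{\restriction}B$.

*The interval $[0,w]$.* We may assume that $w$ is nonstandard. For $z\le w$ we have $\varphi_z\in C$, so we can definably write $\varphi_z=\Psi_z(\theta,\theta_{x_z})$ with $x_z$ least. In particular, $x_z=0$ if $q$ does not occur in $\Psi_z$. By (3),
$$T\varphi_z=\Psi_z(t,\ t\oplus Y(x_z)).$$
So it suffices to show that $Y(x_z)$ is constant.

Write $a\approx b$ if $a$ and $b$ differ by a standard number. Let $h$ denote the height of a formula's syntax tree, with atomic formulas as leaves. Let $d\ge1$ be the greatest depth of an occurrence of $q$ in $\Phi$. Induction in $M$ gives
$$h(\psi)+dz\le h(F(z,\psi))\le h(\psi)+dz+h(\Phi).$$
Hence $dx_z\approx h(\varphi_z)\approx h(\varphi)+dz\approx d(x_0+z)$, and so
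$$x_z\approx x_0+z .$$

If $F$ is additive, then $Y(x_z)=Y(x_0+z)=Y(x_0)$, because $z\in I$.

If $F$ is accessible, then $\varphi$ occurs at standard depth in $\varphi_w=\Psi_w(\theta,\theta_{x_w})$. So $\varphi=\Psi(\theta,\theta_{x_w-n})$ for some $\Psi$ and some standard $n$. If $q$ occurred in $\Psi$, we would have $h(\varphi)\approx h(\varphi_w)\approx h(\varphi)+dw$, which is impossible for nonstandard $w$. So $q$ does not occur in $\Psi$, and $x_0=0$. Therefore $x_z\approx z\in I$, and $Y(x_z)=0$ for all $z\le w$.

This proves Lemma 4, and with it Theorem B and Corollary C, for every idempotent operator. ∎
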